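\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pt}{\partial}
\newcommand{\dd}{{\rm\,d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}_0}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title{Large Navier--Stokes flows made rapidly dissipative\\ by finitely many localized controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finitely many fixed forcing profiles, supported in an arbitrarily small region and acting for an arbitrarily short time, can make a Navier--Stokes flow in $\R^n$ globally smooth and rapidly dissipative, however large the initial velocity. The number of profiles depends only on~$n$. For rapidly decreasing data they produce any prescribed algebraic decay rate. This is optimal: in general, no compactly supported force gives a decay faster than all powers of time.
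\end{abstract}

\textbf{Key words:} Navier--Stokes equations, Energy decay, Control force, Large data.

\textbf{MSC(2020):} 35Q30; 76D05; 93B05.

\section{Introduction}

Let $n\ge2$. We study the forced Navier--Stokes system
\begin{equation*}\tag{NS}
\left\{
\begin{aligned}
&\pt_t u-\Delta u+u\cdot\nabla u+\nabla\pi=\nabla\cdot f &&\text{in }\R^n\times(0,\infty),\\
&\nabla\cdot u=0 &&\text{in }\R^n\times(0,\infty),\\
&u(\cdot,0)=a &&\text{in }\R^n.
\end{aligned}\right.
\end{equation*}
The unknowns are the velocity $u$ and the pressure $\pi$. The $n\times n$ matrix field $f$ is a control, and $(\nabla\cdot f)_i=\sum_j\pt_jf_{ij}$.

When $f=0$ and $a$ is well localized, the energy decays like $t^{-(n+2)/2}$, and generically no faster \cite{Wie,MS}. A solution is called \emph{rapidly dissipative} if
\[
\|u(t)\|_2^2=o\bigl(t^{-(n+2)/2}\bigr)\qquad\text{as }t\to+\infty.
\]
Without forcing, such flows come from symmetric data \cite{Bra} or from data on invariant manifolds of finite codimension \cite{GW1,GW2}.

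Brandolese and Okabe \cite{BO1,BO} showed that, for small data, a compactly supported force removes the leading nonlinear term of the large time asymptotics. Their force is a constant matrix times a given profile. The gain is from $\OO$ to $o$, and the support of the force can be small in space or in time, but in general not in both. Brandolese and Pageard \cite{BP} then reached arbitrary algebraic rates, in time and in space, with finitely many spatial profiles independent of the datum. They require a small datum with many vanishing moments. Their force acts for all times, and the number of profiles grows with the rate.

In this paper we remove the smallness and the moment conditions. We obtain every algebraic rate in time with a force that is supported in an arbitrarily small region of space \emph{and} time. This force is a combination of at most $\frac72n(n+1)$ spatial profiles, which are the same for all data and all rates. For $n\ge3$, the global regularity of the controlled flow is part of the conclusion. We also show that compactly supported forces cannot go beyond algebraic rates.

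On the technical side, we combine several known methods. Large data are handled by Coron's return method \cite{Cor}; see \cite{CF,FI} for compact manifolds and \cite{CMS,Ner} for later forms. The reduction to finitely many controls uses the fast oscillations of Agrachev and Sarychev \cite{AS}, with a fixed point argument as in \cite{AS,Shi}. Controls that are both localized and degenerate are the subject of a question of Agrachev \cite{Agr}, and were studied on the two-dimensional torus by Nersesyan and Rissel \cite{NR}. The decay comes from a strong stable manifold in the manner of Gallay and Wayne \cite{GW1,GW2}. Our main additions are a finite family of compactly supported fields whose interactions generate all the forces supported in a small cube, and a version of the return method in $\R^n$ that keeps track of the behavior at spatial infinity.

\section{Statement of the main results}
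\label{sec:statement}

We write $\jx=(1+|x|^2)^{1/2}$ and $H^\infty=\bigcap_jH^j(\R^n)$. The Leray projector is denoted by $\PP$, and $\int$ stands for $\int_{\R^n}$. Solutions of (NS) are solutions of the usual integral equation. We call them \emph{smooth} if they belong to $C((0,\infty);H^\infty)$. Kato's space $X_r$ is normed by $\sup_{t>0}t^{\frac12-\frac n{2r}}\|u(t)\|_r$.

We first recall the two closest results. Both will be used in Section~\ref{sec:conclusion}.

\begin{thmA}[{\cite[Theorem 2.1]{BO}}]
Let $n<r<\infty$, and let $\chi\in L^\infty_c(\R^n\times\R^+)$ have integral one. Let $a$ be divergence-free and small enough, in terms of $n,r,\chi$, in $\dot B^{-1+n/r}_{r,\infty}\cap\dot H^{-1}$. Then, for some constant matrix $A$, {\rm(NS)} with $f=A\chi$ has a global solution $u\in X_r\cap L^2(\R^n\times\R^+)$ such that
\begin{equation}\label{eq:BO}
\lim_{t\to+\infty}t^{\frac12+\frac n2(1-\frac1q)}\|u(t)-e^{t\Delta}a\|_q=0\qquad(1\le q\le\infty).
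\end{equation}
\end{thmA}

\begin{thmB}[{\cite[Theorem 1.1 ii) and its proof]{BP}}]
Let $m\ge1$ be an integer and $\omega\subset\R^n$ a non-empty open set. There are $\kappa_0>0$ and functions $\chi_\alpha\in C_c^\infty(\omega)$, $|\alpha|<m$, with the following property. If $a$ is divergence-free and
\[
\|\jx^{n+1+m}a\|_\infty+\|\jx^{m+1}a\|_1\le\kappa_0,\qquad \int x^\alpha a\dd x=0\quad(|\alpha|\le m),
\]
then there is a force $f=\sum_\alpha A_\alpha(t)\chi_\alpha(x)$, with $\|f(t)\|_\infty\lesssim(1+t)^{-(n+3+m)/2}$, for which {\rm(NS)} has a global solution satisfying $|u(x,t)|\lesssim(1+|x|+\sqrt t)^{-(n+1+m)}$.
\end{thmB}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\ge2$ and let $\omega\subset\R^n$ be a non-empty open set. There exist $d\le\frac72n(n+1)$ matrix fields $F_1,\dots,F_d\in C_c^\infty(\omega)$ with the following property. Let $T>0$ and let $a$ be divergence-free. In each of the two cases below, there are $\theta_1,\dots,\theta_d\in C_c^\infty(0,T)$ such that {\rm(NS)}, with
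\begin{equation}\label{eq:force}
f(x,t)=\sum_{i=1}^d\theta_i(t)F_i(x),
\end{equation}
has a global smooth solution $u$ with the stated decay.
\begin{itemize}
\item[i)] Let $n<r<\infty$. If $a\in\dot H^{-1}(\R^n)$ and
\begin{equation}\label{eq:loc}
\limsup_{t\to0}\,t^{\frac12-\frac n{2r}}\|e^{t\Delta}a\|_r<\eta,
\end{equation}
where $\eta>0$ depends only on $n$ and $r$, then $u\in X_r\cap L^2(\R^n\times\R^+)$ and \eqref{eq:BO} holds.
\item[ii)] Let $K>\frac n2$, with $K-\frac n2\notin\Z$. If $\jx^Ka\in L^2(\R^n)$ and $a\in L^r(\R^n)$ for some $n<r\le\infty$, then
\begin{equation}\label{eq:rate}
\|u(t)\|_q\le C\,t^{-\frac K2-\frac n4+\frac n{2q}}\qquad(t\ge T,\ 1\le q\le\infty).
\end{equation}
In particular, $\|u(t)\|_2^2=\OO(t^{-K})$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:loc} is the usual condition for local existence. It holds for data that are small in $\dot B^{-1+n/r}_{r,\infty}$. It also holds for \emph{all} data in $L^p$, $n\le p\le r$, since the limit is then zero. So Item~i) gives the conclusion of Theorem~A without smallness. By \eqref{eq:BO}, this solution is rapidly dissipative exactly when $\|e^{t\Delta}a\|_2=o(t^{-(n+2)/4})$, a condition expressed in \cite{BO} as $a\in\dot B^{-(n+2)/2}_{2,c_0}$. In Item~ii) the control cancels the linear part of the asymptotics as well, so no condition of this kind remains.

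If the force is allowed to act for all times, we get arbitrary decay in space too. This removes the smallness and the moment conditions from Theorem~B, for data in the Schwartz class.

\begin{theorem}\label{th:point}
Let $N>0$ and let $\omega\subset\R^n$ be a non-empty open set. There is a finite-dimensional space $\mathcal F$ of matrix fields in $C_c^\infty(\omega)$ with the following property. For every divergence-free $a\in\mathcal S(\R^n)$ there is $f\colon[0,\infty)\to\mathcal F$, with $\|f(t)\|_\infty\lesssim(1+t)^{-N/2}$, for which {\rm(NS)} has a global solution satisfying
\[
|u(x,t)|\le C\,(1+|x|+\sqrt t)^{-N}\qquad(x\in\R^n,\ t\ge0).
\]
\end{theorem}

The next theorem identifies the limit of compactly supported forces, whatever their size or form.

\begin{theorem}\label{th:opt}
Let $a\in C_c^\infty(\R^n)$ be divergence-free and $f\in C_c^\infty(\R^n\times(0,T))$. Let $u\in C([0,\infty);H^\infty)$ be a bounded solution of {\rm(NS)} such that $\|u(t)\|_2=\OO(t^{-N})$ for every $N$. Then $u(t)=0$ for $t\ge T$, and the vorticity of $a$ is supported in the convex hull of the spatial projection of ${\rm supp}\,f$.
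\end{theorem}

\begin{corollary}
Let $\omega$ be an open ball, $T>0$, and let $a\in C_c^\infty(\R^n)$ be a divergence-free field whose vorticity is not supported in $\overline\omega$. For each $N$, some $f\in C_c^\infty(\omega\times(0,T))$ produces a bounded smooth solution with $\|u(t)\|_2=\OO(t^{-N})$. No such $f$ does so for all $N$ at once.
\end{corollary}

Two features of Theorem~A are not retained. Our time coefficients $\theta_i$ are not prescribed in advance, and we give no bound on their size, whereas \cite{BO} has $|A_{ij}|\le\|a\|_{\dot H^{-1}}^2$. We also leave open whether a localized force acting for all times can give a decay faster than all powers.

\paragraph{Overview of the proofs.}
In Section~\ref{sec:lift} we write $u=\PP w$, where $w$ solves an equation that preserves spatial localization, and we prove a stability lemma. In Section~\ref{sec:return} we show that a force supported in a small cube can add to $w$, approximately and in a short time, any test field with zero integral. In particular, it can make $w$ small. Section~\ref{sec:finite} replaces such a force by one of the form \eqref{eq:force}. Section~\ref{sec:stable} describes, by finitely many equations, small states that decay rapidly without forcing. Theorems~\ref{th:main} and~\ref{th:point} are proved in Section~\ref{sec:conclusion}. Section~\ref{sec:opt} contains the proof of Theorem~\ref{th:opt} and is independent of the others.

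\section{Lifting the equations}
\label{sec:lift}

Fix an integer $s>\frac n2+1$. For $K\ge0$, let $H^j_K$ be the Hilbert space with norm
\[
\|w\|_{H^j_K}^2=\sum_{|\gamma|\le j}\|\jx^K\pt^\gamma w\|_2^2\approx\|\jx^Kw\|_{H^j}^2 .
\]
We put $H^\infty_K=\bigcap_jH^j_K$ and abbreviate $\|\cdot\|=\|\cdot\|_{H^s_K}$.

Fix open cubes $Q'\Subset Q_2\Subset Q_1\Subset Q\subset\omega$, and $\varphi_*\in C_c^\infty(Q')$ with $\int\varphi_*=1$. Let $\D(Q)$ be the space of vector fields in $C_c^\infty(Q)$ with zero integral. Integrating in one variable at a time, every $g\in\D(Q)$ can be written as
\begin{equation}\label{eq:div}
g=\nabla\cdot h,\qquad h\in C_c^\infty(Q),\qquad \|h\|_\infty\le C\|g\|_\infty,
\end{equation}
with $h$ linear in $g$. The same holds in $Q'$, and for scalar $g$.

For a vector field $w$, let $\Omega(w)_{ij}=\pt_jw_i-\pt_iw_j$, so that $\Omega(w)=\Omega(\PP w)$. Define
\[
B(w,w')=\tfrac12\bigl(\Omega(w)\PP w'+\Omega(w')\PP w\bigr),\qquad
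\Res(w)=\pt_tw-\Delta w+B(w,w).
\]
If $u=\PP w$ and $u'=\PP w'$, then
\begin{equation}\label{eq:B}
2B(w,w')=\nabla\cdot(u\otimes u'+u'\otimes u)-\nabla(u\cdot u').
\end{equation}
In particular, $\int B(w,w')=0$ for $w,w'\in H^1$. Moreover, \emph{if $\Res(w)=\nabla\cdot f+\nabla p$, then $u=\PP w$ solves {\rm(NS)}}. This is a form of the impulse formulation of Kuz'min and Oseledets \cite{Kuz,Ose}.

The advantage of $w$ is that the weight never has to pass through $\PP$. Indeed, $H^j$ is an algebra for $j\ge s-1$, so
\begin{equation}\label{eq:bil}
\|\Omega(w)\PP w'\|_{H^j_K}\le C\|w\|_{H^{j+1}_K}\|w'\|_{H^j}\qquad(j\ge s-1).
\end{equation}
Young's inequality and $\jx\le\sqrt2\langle y\rangle\langle x-y\rangle$ give, for $0<t\le1$,
\begin{equation}\label{eq:heat}
\|e^{t\Delta}\phi\|_{H^j_K}+\sqrt t\,\|e^{t\Delta}\phi\|_{H^{j+1}_K}\le C\|\phi\|_{H^j_K}.
\end{equation}
By \eqref{eq:bil}, \eqref{eq:heat} and the contraction principle, the semilinear heat equations below are locally well posed in $H^s_K$. A solution continues as long as its $H^s_K$-norm is bounded. For data and forces in $H^\infty_K$, it stays in $H^\infty_K$ and depends continuously on them there.

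We need two more tools. The first serves only for Theorem~\ref{th:main}~i). It is the seminorm, possibly infinite,
\[
[\phi]=\inf\bigl\{\|W\|_1\colon \PP\phi=\PP\nabla\cdot W,\ W\in L^1(\R^n)\bigr\}.
\]
The second serves only for Theorem~\ref{th:point}, and is inspired by the moment corrections of \cite{BP}. Given $\ell\ge0$, choose $\varphi_\alpha\in C_c^\infty(Q')$ with $\int x^\gamma\varphi_\alpha=\delta_{\alpha\gamma}$ for $|\alpha|,|\gamma|\le\ell$. Put
\[
\Pi_\ell\phi=\sum_{|\alpha|\le\ell}\varphi_\alpha\int x^\alpha\phi\dd x .
\]
From now on $\Pi$ is either $0$, or the projection $\Pi_\ell$ with $\ell<K-\frac n2$. \emph{For Theorem~\ref{th:main}, one can take $\Pi=0$ everywhere.} The symbol $g^\Pi$ denotes any smooth function of time with values in the range of $\Pi$.

Let $I=[t_0,t_1]$. Let $M\in C_c^\infty(Q\times(t_0,t_1))$ be a vector field, $U=\PP M$, and $0<\nu\le1$. Set
\begin{equation}\label{eq:A}
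\begin{gathered}
\A w=2B(M,w)+\nabla(U\cdot w)=U\cdot\nabla w+(DU)^{\rm T}w+\Omega(M)\PP w,\\
\Res_\nu(w)=\pt_tw+\A w+\nu\bigl(B(w,w)-\Delta w\bigr).
\end{gathered}
\end{equation}
Note that $\int\A w=0$, and that $\Res_\nu=\Res$ when $M=0$ and $\nu=1$.

\begin{lemma}\label{lem:stab}
Let $R>0$. There are $\delta_0,C>0$, independent of $\nu$, such that the following holds. Let $\tilde w,\rho\in C^\infty(I;H^\infty_K)$, with $\sup_I\|\tilde w\|\le R$ and $\delta:=\sup_I\|\rho\|\le\delta_0$. Then there is $\mu\in C^\infty(I;H^\infty_K)$, depending continuously on $(\tilde w,\rho)$, such that
\[
\Res_\nu(\tilde w+\mu)=\Res_\nu(\tilde w)-\rho+g^\Pi,\qquad
\mu(t_0)=0,\qquad\Pi\mu=0,\qquad\sup_I\|\mu\|\le C\delta.
\]
If $\Pi=0$, we also have
\begin{equation}\label{eq:L1}
\Bigl[\mu(t_1)+\int_Ie^{\nu(t_1-t)\Delta}\rho(t)\dd t\Bigr]\le C\delta.
\end{equation}
\end{lemma}

\begin{proof}
We solve $\pt_t\mu+({\rm Id}-\Pi)J=0$, $\mu(t_0)=0$, where
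\[
J=\A\mu+\nu\bigl(B(2\tilde w+\mu,\mu)-\Delta\mu\bigr)+\rho.
\]
Then $\Pi\mu=0$, and the required identity holds with $g^\Pi=\Pi J$. It remains to bound $\mu$. We take scalar products in $H^s_K$ and assume $\|\mu\|\le1$.

All the derivatives of $U$ are bounded, $\nabla\cdot U=0$, and $\Omega(M)$ has compact support. So an integration by parts in the transport term gives $|(\A\mu,\mu)|\le C\|\mu\|^2$. Integrating by parts again and using \eqref{eq:bil},
\[
(\Delta\mu,\mu)\le-\tfrac12\|\nabla\mu\|^2+C\|\mu\|^2,\qquad
|(B(2\tilde w+\mu,\mu),\mu)|\le C\|\mu\|\bigl(\|\mu\|+\|\nabla\mu\|\bigr).
\]
Finally, $\|\Pi J\|\le C\|J\|_{H^0_K}\le C(\|\mu\|+\delta)$. Hence $\frac{\rm d}{{\rm d}t}\|\mu\|^2\le C(\|\mu\|^2+\delta^2)$, with $C$ independent of $\nu$. For $\delta_0$ small, Gronwall's lemma shows that $\mu$ exists on $I$ and that $\|\mu\|\le C\delta$.

If $\Pi=0$, then by \eqref{eq:B} the field $v=\PP\mu$ solves $\pt_tv-\nu\Delta v=-\PP\rho-\PP\nabla\cdot\Sigma$, where
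\[
\Sigma=(U+\nu\PP\tilde w)\otimes v+v\otimes(U+\nu\PP\tilde w)+\nu\, v\otimes v.
\]
As $\|\Sigma\|_1\le C\delta$, Duhamel's formula gives \eqref{eq:L1}.
\end{proof}

\section{Steering large data from a small cube}
\label{sec:return}

We first construct a flow, irrotational outside $Q'$, that carries every particle of a given compact set into $Q'$ and then brings all particles back.

\begin{lemma}\label{lem:flow}
Let $\ell\ge0$ and let $S\subset\R^n$ be compact. There exist a vector field $M\in C_c^\infty(Q'\times(0,1))$, whose moments of order $\le\ell$ vanish at each time, finitely many open sets $O_j$ covering $S$, and open intervals $I_j\subset(0,1)$, such that the flow $\Phi_\tau$ of $U=\PP M$ satisfies
\[
\Phi_1={\rm Id},\qquad\Phi_\tau(O_j)\subset Q'\quad\text{for }\tau\in I_j.
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the linear space of the fields $\PP M$, where $M\in C_c^\infty(Q')$ has vanishing moments of order $\le\ell$. These fields belong to $H^\infty$, so they are complete.

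We claim that their values span $\R^n$ at each point $x$. Suppose that $e\in\R^n$ is orthogonal to all these values. Take $M=(\pt^\gamma\phi)e_j$, with $|\gamma|=\ell+1$ and $\phi\in C_c^\infty(Q'\setminus\{x\})$. If $\mathcal E$ is the fundamental solution of $\Delta$, then
\[
0=e\cdot\PP M(x)=-\int(e\cdot\nabla\pt_j\pt^\gamma\mathcal E)(x-y)\phi(y)\dd y.
\]
So all the derivatives of order $\ell+2$ of $e\cdot\nabla\mathcal E(y)=c_n\,e\cdot y/|y|^n$ vanish on an open set. This function is analytic on the connected set $\R^n\setminus\{0\}$, so it is a polynomial. Hence $e=0$.

Let $\mathcal G$ be the group generated by the time-one maps $\exp X$, $X\in\mathcal V$. If $X_1(x),\dots,X_n(x)$ form a basis, the map $(\tau_i)\mapsto\exp(\tau_1X_1)\circ\dots\circ\exp(\tau_nX_n)(x)$ is a local diffeomorphism at $0$. So the orbits of $\mathcal G$ are open, and by connectedness there is only one. By compactness, finitely many sets $O_j=\Psi_j^{-1}(Q')$, with $\Psi_j\in\mathcal G$, cover $S$.

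Write $\Psi_1,\Psi_1^{-1},\Psi_2,\Psi_2^{-1},\dots$ as compositions of maps $\exp(\PP M_i)$, numbered in the order in which they are applied. Put $M=\sum_i\lambda_i(\tau)M_i(x)$, where the $\lambda_i\in C_c^\infty(0,1)$ have integral one and are supported in successive disjoint closed intervals. Then $\Phi_1={\rm Id}$, and $\Phi_\tau=\Psi_j$ on one of the gaps between these intervals.
\end{proof}

\begin{proposition}\label{pro:return}
Let $w_0\in H^\infty_K$, let $\beta\in C_c^\infty(\R^n)$ be a vector field with $\int\beta=0$, and let $\delta>0$. For all small $\eps>0$ there is $w\in C^\infty([0,\eps];H^\infty_K)$ such that $w(0)=w_0$ and
\[
\Res(w)=g+\nabla p+g^\Pi .
\]
Here $g\in C_c^\infty(Q'\times(0,\eps))$ has zero integral at each time, and $p\in C_c^\infty((0,\eps);H^\infty_K)$. Moreover:
\begin{itemize}
\item[i)] $\|w(\eps)-w_0-\beta\|\le\delta$;
\item[ii)] $[w(\eps)-e^{\eps\Delta}w_0-\beta]\le\delta$, if $\Pi=0$;
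\item[iii)] $\Pi\bigl(w(t)-w_0-\vartheta(t/\eps)\beta\bigr)=0$, where $\vartheta$ is a smooth scalar function with $\vartheta(1)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\Pi=0$, put $\ell=0$. Apply Lemma~\ref{lem:flow} with $S={\rm supp}\,\beta$, and define $\A$ by \eqref{eq:A}.

\medskip\noindent\emph{First step: the inviscid linear problem.}
By a partition of unity, $\beta=\sum_j\beta_j$ with $\beta_j\in C_c^\infty(O_j)$. Let $\vartheta_j$ be smooth on $[0,1]$, with $\vartheta_j(0)=0$, $\vartheta_j(1)=1$ and $\vartheta_j'\in C_c^\infty(I_j)$. Define $y$ by
\[
(D\Phi_\tau(x))^{\rm T}\,y(\Phi_\tau(x),\tau)=w_0(x)+\sum_j\vartheta_j(\tau)\beta_j(x).
\]
The maps $\Phi_\tau^{\pm1}-{\rm Id}$ are bounded together with all their derivatives, so $y\in C^\infty([0,1];H^\infty_K)$. We have $y=w_0$ near $\tau=0$ and $y=w_0+\beta$ near $\tau=1$. Differentiating in $\tau$ and using $\Phi_\tau(O_j)\subset Q'$ on $I_j$, we get
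\begin{equation}\label{eq:y}
\pt_\tau y+U\cdot\nabla y+(DU)^{\rm T}y\in C_c^\infty(Q'\times(0,1)).
\end{equation}
As $U,y\in H^\infty$, it follows that $y-w_0\in C^\infty([0,1];W^{1,1})$.

Let $\vartheta$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Set
\[
z=y-\Pi_\ell(y-w_0-\vartheta\beta).
\]
The correction $z-y$ belongs to $C_c^\infty(Q'\times(0,1))$. By \eqref{eq:A} and \eqref{eq:y}, so does $g_0:=\pt_\tau z+\A z$. Since $\int(z-w_0)=\vartheta\int\beta=0$ and $\int\A z=0$, we have $\int g_0=0$ at each time.

\medskip\noindent\emph{Second step: rescaling.}
We have $\Res_\eps(z)=g_0+\rho$, with $\rho=\eps(B(z,z)-\Delta z)$. Lemma~\ref{lem:stab}, with $\nu=\eps$, gives $\mu=\OO(\eps)$ such that $\Res_\eps(z+\mu)=g_0+g^\Pi$. Put
\[
w(t)=\bigl(\eps^{-1}M+z+\mu\bigr)(t/\eps).
\]
Expanding $\Res(w)$ and using \eqref{eq:A}, we find
\[
\Res(w)=\eps^{-2}\bigl(\pt_\tau M+B(M,M)\bigr)+\eps^{-1}\Bigl(g_0-\Delta M-\nabla\bigl(U\cdot(z+\mu)\bigr)+g^\Pi\Bigr).
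\]
This has the required form, because $B(M,M)=\Omega(M)U$ is supported in $Q'$ and has zero integral.

Item~i) follows from $w(\eps)=w_0+\beta+\mu(1)$. Item~iii) follows from $\Pi M=\Pi\mu=0$ and the definition of $z$. For Item~ii), observe that
\[
\int_0^1e^{\eps(1-\tau)\Delta}\rho\dd\tau
=w_0-e^{\eps\Delta}w_0+\eps\int_0^1e^{\eps(1-\tau)\Delta}\bigl(B(z,z)-\Delta(z-w_0)\bigr)\dd\tau.
\]
The last integral has bounded seminorm $[\,\cdot\,]$, since $\PP z\otimes\PP z$ and $\nabla(z-w_0)$ are bounded in $L^1$. We conclude by \eqref{eq:L1}.
\end{proof}

\section{Reducing the force to finitely many profiles}
\label{sec:finite}

We now define the profiles of Theorem~\ref{th:main}. For a scalar function $\psi$, let
\[
R_{ij}\psi=(\pt_j\psi)e_i-(\pt_i\psi)e_j .
\]
This field is divergence-free. Every affine divergence-free field is a sum of such fields with polynomial $\psi$. Cutting off these polynomials, we obtain:
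\begin{itemize}
\item divergence-free fields $V_1,\dots,V_n\in C_c^\infty(Q)$, with $V_l=e_l$ on $Q_1$;
\item divergence-free fields $Z_A\in C_c^\infty(Q_2)$, with $Z_A=A$ on $Q'$, where $A$ runs through a basis of the affine divergence-free fields.
\end{itemize}
We call these $n^2+2n-1$ fields the \emph{carriers}. Choose also $\psi_*\in C_c^\infty(Q_1)$ equal to $e^{-|x|^2}$ on $Q_2$. Let $E\subset\D(Q)$ be spanned by
\[
X\ \text{ and }\ B(X,X)\quad(X\text{ a carrier}),\qquad R_{ij}\psi_*\quad(i<j),\qquad(\pt_j\varphi_*)e_i\quad(1\le i,j\le n).
\]
This list has $d=\frac72n(n+1)-2$ elements. By \eqref{eq:div} we can write them as $\nabla\cdot F_1,\dots,\nabla\cdot F_d$, with $F_i\in C_c^\infty(Q)$. For the last $n^2$ elements we take the matrices $\varphi_*\,e_i\otimes e_j$. These choices depend only on $n$ and $\omega$.

Fix $K$, $\Pi$, an interval $I=[t_0,t_1]$, and a closed Euclidean ball $\mathcal B$ of parameters, which may be a single point. A \emph{trajectory} is a continuous map $c\mapsto w_c$ from $\mathcal B$ to $C^\infty(I;H^\infty_K)$. We usually omit $c$. A trajectory is \emph{driven by} a subspace $Y\subset\D(Q)$ if
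\[
\Res(w)=\sum_i\theta_i(t,c)\,b_i(x)+\nabla p+g^\Pi .
\]
Here the sum is finite, $b_i\in Y$ and $p\in C^\infty(I;H^\infty_K)$. The $\theta_i$ are continuous from $\mathcal B$ to $C^\infty(I)$ and vanish on a fixed neighborhood of $\{t_0,t_1\}$.

We say that $w'$ is \emph{$\delta$-close} to $w$ if, for every $c$:
\begin{itemize}
\item $w'(t_0)=w(t_0)$ and $\|w'(t_1)-w(t_1)\|\le\delta$;
\item $[w'(t_1)-w(t_1)]\le\delta$, if $\Pi=0$;
\item $\Pi(w'-w-\zeta)=0$ for some divergence-free $\zeta\in C_c^\infty(Q\times(t_0,t_1))$.
\end{itemize}
This relation satisfies the triangle inequality. We say that $w$ is \emph{approximated} by a class of trajectories if the class contains a $\delta$-close trajectory for every $\delta>0$.

Lemma~\ref{lem:stab}, with $M=0$ and $\nu=1$, and \eqref{eq:div} give the following fact.
\begin{itemize}
\item[(S)] Let $w$ be a trajectory. If $\rho$ is a trajectory with values in $\D(Q)$, uniformly small in $H^s$, then there is a trajectory $w'$ close to $w$ with $\Res(w')=\Res(w)-\rho+g^\Pi$.
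\end{itemize}

\begin{lemma}\label{lem:osc}
Let $E\subset Y\subset\D(Q)$ be a subspace. Let $b\in\D(Q)$ be of one of the following types:
\begin{itemize}
\item[i)] the gradient of a function in $C_c^\infty(Q)$;
\item[ii)] a limit in $H^s$ of elements of $Y$;
\item[iii)] $b=B(X,v)$, where $X$ is a carrier and $v\in Y$ is divergence-free.
\end{itemize}
Then every trajectory driven by $Y+\R b$ is approximated by trajectories driven by $Y$.
\end{lemma}

\begin{proof}
Case i) is trivial and case ii) follows from (S). In case iii), let $\theta(t,c)$ be the coefficient of $b$. Take $\theta_0\in C_c^\infty(t_0,t_1)$ equal to $1$ wherever $\theta\ne0$. For $\lambda>0$ put $\zeta=\lambda\theta_0X-(2\lambda)^{-1}\theta v$. Then
\[
\theta b=\lambda^2\theta_0^2B(X,X)-B(\zeta,\zeta)+(2\lambda)^{-2}\theta^2B(v,v).
\]
The first term has values in $E$. The last one is removed by (S), if $\lambda$ is large. So we fix $\lambda$, and we may assume that
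\[
\Res(w)=g-B(\zeta,\zeta)+\nabla p+g^\Pi,
\]
where $g$ is a finite sum as above with values in $Y$.

For $j\ge1$, let $\zeta_j=\sqrt2\cos(jt)\,\zeta$. As $2\cos^2(jt)=1+\cos(2jt)$,
\[
\Res(w+\zeta_j)=g+\pt_t\zeta_j+\nabla p+g^\Pi+\cos(jt)\,b_1+\cos(2jt)\,b_2,
\]
where $b_1=\sqrt2\,(2B(w,\zeta)-\Delta\zeta)$ and $b_2=B(\zeta,\zeta)$. We absorb the oscillating terms with the corrector
\[
\xi_j=-({\rm Id}-\Pi)\Bigl(\frac{\sin(jt)}{j}\,b_1+\frac{\sin(2jt)}{2j}\,b_2\Bigr),
\]
which vanishes near $t_0$ and $t_1$. The field $\tilde w=w+\zeta_j+\xi_j$ is bounded in $H^s_K$, uniformly in $j$, $t$ and $c$. With a new $g^\Pi$, it satisfies
\[
\Res(\tilde w)=g+\pt_t\zeta_j+\nabla p+g^\Pi+\rho_j,
\]
where
\[
\rho_j=-({\rm Id}-\Pi)\Bigl(\frac{\sin(jt)}{j}\,\pt_tb_1+\frac{\sin(2jt)}{2j}\,\pt_tb_2\Bigr)-\Delta\xi_j+B(2w+2\zeta_j+\xi_j,\xi_j).
\]
Thus $\|\rho_j\|=\OO(1/j)$ uniformly. By \eqref{eq:B}, the fields $b_1$ and $b_2$ are, up to gradients, divergences of smooth compactly supported matrices. So, if $\Pi=0$, we also have $\PP\rho_j=\PP\nabla\cdot\Sigma_j$ with $\|\Sigma_j\|_1=\OO(1/j)$.

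Lemma~\ref{lem:stab} removes $\rho_j$ and gives a trajectory $\tilde w+\mu$ that is $\OO(1/j)$-close to $w$. It is driven by $Y$, because $\pt_t\zeta_j$ is a combination of $X$ and $v$.
\end{proof}

\begin{proposition}\label{pro:finite}
Let $w$ be a trajectory such that $\Res(w_c)=g_c+\nabla p+g^\Pi$, where $g_c\in C_c^\infty(Q'\times(t_0,t_1))$ is affine in $c$ and has zero integral at each time. Then $w$ is approximated by trajectories driven by $E$.
\end{proposition}

\begin{proof}
Consider the subspaces $Y$, $E\subset Y\subset\D(Q)$, such that every trajectory driven by $Y$ is approximated by trajectories driven by $E$. The union of a chain of such subspaces is again one, because forces are finite sums. Let $Y$ be a maximal one. By Lemma~\ref{lem:osc} and \eqref{eq:B}, $Y$ is closed in $\D(Q)$ for the $H^s$-norm, and
\begin{equation}\label{eq:sat}
X\cdot\nabla v+v\cdot\nabla X\in Y\qquad\text{for all carriers $X$ and all divergence-free $v\in Y$}.
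\end{equation}
We claim that $\D(Q')\subset Y$.

If $v$ is supported in $Q_1$, then \eqref{eq:sat} with $X=V_l$ reads $\pt_lv\in Y$. Starting from $R_{ij}\psi_*$, we get $R_{ij}P(\pt)\psi_*\in Y$ for every polynomial $P$. On $Q_2$, the functions $P(\pt)\psi_*$ are exactly the products of $e^{-|x|^2}$ with polynomials. Hence their restrictions are dense in $C^{s+2}(\overline{Q_2})$.

Now use \eqref{eq:sat} with $X=Z_A$ and $v=R_{ij}P(\pt)\psi_*$. The resulting field depends only on the restriction of $v$ to $Q_2$. So we may pass to the limit and replace $P(\pt)\psi_*$ by any $\psi\in C_c^\infty(Q')$. Let $\mathcal W$ be the span of the fields $R_{ij}\psi$ with $\psi\in C_c^\infty(Q')$. We have proved that
\begin{equation}\label{eq:sat2}
A\cdot\nabla v+v\cdot\nabla A\in Y\qquad\text{for all $v\in\mathcal W$ and all affine divergence-free $A$}.
\end{equation}

Taking $A=e_l$ gives $\pt_lv\in Y$ for all $v\in\mathcal W$. Next take $A(x)=Sx$, where $S$ is a trace-free matrix. For $v\in\mathcal W$, the field
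\[
v'=A\cdot\nabla v-v\cdot\nabla A=\sum_{i<j}R_{ij}(A_jv_i-A_iv_j)
\]
belongs to $\mathcal W$, and
\[
A\cdot\nabla\pt_lv+\pt_lv\cdot\nabla A=\pt_lv'-(Se_l)\cdot\nabla v+2S\pt_lv .
\]
The left-hand side is in $Y$ by \eqref{eq:sat2}, and so are the first two terms on the right. Hence $S\pt_lv\in Y$. This is also true for $S={\rm Id}$, and therefore for every matrix $S$. Choosing $v=R_{ij}\psi$ with $i\ne j$, and $S=e_m\otimes e_i$, we obtain
\[
(\pt_l\pt_j\psi)e_m\in Y\qquad\text{for all $l,j,m$ and all $\psi\in C_c^\infty(Q')$}.
\]
By \eqref{eq:div}, used twice, these fields and the fields $(\pt_j\varphi_*)e_m\in E$ span $\D(Q')$. This proves the claim.

Finally, using a partition of unity in time, $g_c$ is a limit in $H^s$, uniform in $t$ and $c$, of finite sums $\sum_i\theta_i(t)g_c(\cdot,t_i')$ with $\theta_i\in C_c^\infty(t_0,t_1)$. Since $g_c$ is affine in $c$, each sum involves finitely many fixed elements of $\D(Q')$. By (S), $w$ is approximated by trajectories driven by $Y$, and hence by trajectories driven by $E$.
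\end{proof}

\section{Constructing rapidly decaying unforced solutions}
\label{sec:stable}

In this section $K>\frac n2$, and $k\ge0$ is an integer with $k<K-\frac n2<k+1$. We adapt the construction of \cite{GW1,GW2} to the equation $\Res(w)=0$. Put $\kappa=K+\frac n2$, $\lambda(t)=\sqrt{1+t}$, and
\[
\|\phi\|_{j,t}=\lambda(t)^\kappa\,\|\phi(\lambda(t)\,\cdot)\|_{H^j_K}.
\]
By \eqref{eq:bil} and scaling, and since $\kappa>2$,
\begin{equation}\label{eq:bilt}
\|B(w,w')\|_{s-1,t}\le C\lambda(t)^{-1-\kappa}\|w\|_{s,t}\|w'\|_{s,t}\le C(1+t)^{-3/2}\|w\|_{s,t}\|w'\|_{s,t}.
\end{equation}

\begin{lemma}\label{lem:heat}
If the moments of $\phi$ of order $\le k$ vanish and $0\le\sigma<t$, then
\[
\|e^{(t-\sigma)\Delta}\phi\|_{s,t}\le C\|\phi\|_{s,\sigma},\qquad
\|e^{(t-\sigma)\Delta}\phi\|_{s,t}\le C\Bigl(1+\sqrt{\tfrac{1+\sigma}{t-\sigma}}\,\Bigr)\|\phi\|_{s-1,\sigma}.
\]
\end{lemma}

\begin{proof}
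If $t-\sigma\le1+\sigma$, then $\lambda(t)\approx\lambda(\sigma)$, and both bounds follow from \eqref{eq:heat} by scaling. Otherwise $\sqrt{t-\sigma}\approx\lambda(t)$. Note that $\||x|^K\phi\|_2\le\|\phi\|_{0,\sigma}$. After a dilation by $\sqrt{t-\sigma}$, it is then enough to prove that $\|e^\Delta\phi\|\le C\||x|^K\phi\|_2$.

Let $G_t$ be the heat kernel. By the moment conditions,
\[
e^\Delta\phi(x)=\int\Bigl(G_1(x-y)-\sum_{|\alpha|\le k}\frac{(-y)^\alpha}{\alpha!}\pt^\alpha G_1(x)\Bigr)\phi(y)\dd y.
\]
For $|y|\le1$, the bracket has $H^s_K$-norm at most $C|y|^{k+1}$. For $|y|>1$, we treat its two terms separately and use \eqref{eq:heat} for the first. This gives
\[
\|e^\Delta\phi\|\lesssim\int_{|y|\le1}|y|^{k+1}|\phi|\dd y+\bigl\||y|^K\phi\bigr\|_2+\int_{|y|>1}|y|^k|\phi|\dd y.
\]
We conclude by the Cauchy--Schwarz inequality, as $k<K-\frac n2<k+1$.
\end{proof}

For $|\alpha|\le k$, define $h_\alpha(t,\phi)\in\R^n$ by the Taylor expansion at $\xi=0$
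\[
e^{(1+t)|\xi|^2}\widehat\phi(\xi)=\sum_{|\alpha|\le k}h_\alpha(t,\phi)(i\xi)^\alpha+o(|\xi|^k),
\qquad\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\dd x .
\]
Let $\Gamma_\alpha(t)=\pt^\alpha G_{1+t}$ and $P_t\phi=\sum_{|\alpha|\le k} h_\alpha(t,\phi)\Gamma_\alpha(t)$. The moments of order $\le k$ of $\phi-P_t\phi$ vanish. By scaling,
\begin{equation}\label{eq:h}
|h_\alpha(t,\phi)|\le C\lambda(t)^{n+|\alpha|-\kappa}\|\phi\|_{0,t},\qquad
\|\Gamma_\alpha(t)\|_{s,t}\le C\lambda(t)^{\kappa-n-|\alpha|}.
\end{equation}
Here $\kappa-n-|\alpha|>0$. In particular, $P_t$ is bounded for the norms $\|\cdot\|_{j,t}$, $j\le s$, uniformly in $t$.

\begin{proposition}\label{pro:stable}
There is a continuous map $\Theta=(\Theta_\alpha)_{|\alpha|\le k}$, defined near $0$ in $H^s_K$, with
\[
\Theta_0(w_0)=\int w_0,\qquad\Theta_\alpha(w_0)=h_\alpha(0,w_0)+\OO(\|w_0\|^2),
\]
and with the following property. If $\Theta(w_0)=0$, then the solution of $\Res(w)=0$, $w(0)=w_0$, is global, and
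\[
\|\PP w(t)\|_q\le C(1+t)^{-\frac K2-\frac n4+\frac n{2q}}\qquad(t\ge0,\ 1\le q\le\infty).
\]
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the space of the $w\in C([0,\infty);H^s_K)$ such that $\|w\|_{\mathcal X}=\sup_t\|w(t)\|_{s,t}$ is finite. With $b=-B(w,w)$, consider the equation
\begin{equation}\label{eq:LP}
\begin{split}
w(t)={}&e^{t\Delta}({\rm Id}-P_0)w_0+\int_0^te^{(t-\sigma)\Delta}({\rm Id}-P_\sigma)b(\sigma)\dd\sigma\\
&-\sum_{|\alpha|\le k}\Gamma_\alpha(t)\int_t^\infty h_\alpha(\sigma,b(\sigma))\dd\sigma .
\end{split}
\end{equation}
By Lemma~\ref{lem:heat}, the first term has $\mathcal X$-norm at most $C\|w_0\|$. By the same lemma and \eqref{eq:bilt}, the second term is a bounded quadratic map on $\mathcal X$, since
\[
\sup_{t>0}\int_0^t\Bigl(1+\sqrt{\tfrac{1+\sigma}{t-\sigma}}\,\Bigr)(1+\sigma)^{-3/2}\dd\sigma<\infty.
\]
So is the third term, by \eqref{eq:bilt}, \eqref{eq:h} and $\lambda(t)\le\lambda(\sigma)$. Hence, for small $w_0$, \eqref{eq:LP} has a unique small solution. It depends continuously on $w_0$, and $\|w\|_{\mathcal X}\le C\|w_0\|$. Define
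\[
\Theta_\alpha(w_0)=h_\alpha(0,w_0)+\int_0^\infty h_\alpha(\sigma,b(\sigma))\dd\sigma .
\]
The stated properties of $\Theta$ follow from \eqref{eq:bilt}, \eqref{eq:h} and $\int b=0$.

Since $e^{(t-\sigma)\Delta}\Gamma_\alpha(\sigma)=\Gamma_\alpha(t)$, equation \eqref{eq:LP} can be rewritten as
\[
w(t)=e^{t\Delta}w_0+\int_0^te^{(t-\sigma)\Delta}b(\sigma)\dd\sigma-\sum_{|\alpha|\le k}\Theta_\alpha(w_0)\Gamma_\alpha(t).
\]
So, if $\Theta(w_0)=0$, then $\Res(w)=0$, $w(0)=w_0$ and $\int w(t)=0$.

Finally, if $\phi\in H^s_K$ and $\int\phi=0$, then $\|\PP\phi\|_1+\|\PP\phi\|_\infty\le C\|\phi\|$. The second bound is the Sobolev embedding. The first holds because, for $K>\frac n2$, such a $\phi$ is a multiple of a molecule of the Hardy space $\mathcal H^1$, see \cite{TW}. Applying this to $\phi=w(\lambda(t)\,\cdot,t)$ gives $\|\PP w(t)\|_q\le C\lambda(t)^{-\kappa+n/q}$.
\end{proof}

\section{Conclusion of the proofs of Theorems~\ref{th:main} and~\ref{th:point}}
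\label{sec:conclusion}

In the proof of Theorem~\ref{th:main} we take $\Pi=0$. If $w$ is driven by $E$, then $\PP w$ solves (NS) with a force of the form \eqref{eq:force}. All our forces vanish near the endpoints of their time intervals, so the solutions can be glued smoothly. We put $T'=T/3$ and $\chi(x,t)=\varphi_*(x)\theta_*(t)$, where $\theta_*\in C_c^\infty(0,T')$ has integral one. The number $\delta>0$ will be small, and the constants do not depend on it.

\begin{proof}[Proof of Theorem~\ref{th:main}, Item {\rm ii)}]
\emph{First step: smoothing.}
By the classical local theory \cite{Lem}, for some $t_0<T/6$ the unforced problem has a solution
\[
u\in C([0,t_0];L^2)\cap L^2(0,t_0;H^1\cap L^\infty)\cap C((0,t_0];H^\infty).
\]
Consider the linear problem $\pt_tw-\Delta w+\Omega(w)u=0$, $w(0)=a$. Since $u\in L^2(0,t_0;L^\infty)$, the weighted energy estimate gives a solution $w\in C([0,t_0];H^0_K)\cap L^2(0,t_0;H^1_K)$. The difference $v=\PP w-u$ solves $\pt_tv-\Delta v+\PP(\Omega(v)u)=0$ with $v(0)=0$. So $v=0$, by the energy estimate. Thus $u=\PP w$ and $\Res(w)=0$. As $u$ is smooth for $t>0$, parabolic regularity gives $w_0:=w(t_0)\in H^\infty_K$. Moreover $\int w_0=\int a=0$, because $a$ is integrable and divergence-free.

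\medskip\noindent\emph{Second step: making the state small.}
The integral is continuous on $H^s_K$. So there is $\beta\in C_c^\infty(\R^n)$ with $\int\beta=0$ and $\|w_0+\beta\|\le\delta^2$. By Proposition~\ref{pro:return}, we continue $w$ up to a time $t_1<T/3$, in such a way that $\|w(t_1)\|\le2\delta^2$.

On $[t_1,t_2]$, where $t_2=t_1+T'$, we solve $\Res(w_c)=g_c(\cdot,t-t_1)$, with
\[
g_c=\sum_{1\le|\alpha|\le k}c_\alpha\,\pt^\alpha\chi,\qquad c_\alpha\in\R^n,\qquad|c|\le\delta .
\]
(If $k=0$, there is no parameter.) For small $\delta$, the contraction principle gives a solution, continuous in $c$, such that
\[
w_c(t_2)=\phi_c+\OO(\delta^2)\quad\text{in }H^s_K,\qquad\phi_c=\int_0^{T'}e^{(T'-t)\Delta}g_c(t)\dd t.
\]
The Fourier transform of $\phi_c$ is the product of $\sum c_\alpha(i\xi)^\alpha$ with a smooth function equal to $1$ at the origin. So the linear map $L\colon c\mapsto(h_\alpha(0,\phi_c))_{1\le|\alpha|\le k}$ is triangular with unit diagonal, and thus invertible.

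\medskip\noindent\emph{Third step: reaching the stable manifold.}
Apply Proposition~\ref{pro:finite} on $[t_0,t_2]$, with $\mathcal B=\{|c|\le\delta\}$. It gives a trajectory $w_c'$ driven by $E$ and $\delta^2$-close to $w_c$. The integral of $w'_c$ is constant in time, so $\Theta_0(w_c'(t_2))=0$. Let $\Theta'$ collect the other components of $\Theta$. By Proposition~\ref{pro:stable},
\[
\Theta'(w_c'(t_2))=Lc+\OO(\delta^2).
\]
So, for small $\delta$, the continuous map $c\mapsto c-L^{-1}\Theta'(w_c'(t_2))$ sends $\mathcal B$ into itself. By Brouwer's theorem, $\Theta(w_c'(t_2))=0$ for some $c$. We use the corresponding force on $[t_0,t_2]$, and no force afterwards. Proposition~\ref{pro:stable} gives \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, Item {\rm i)}]
We take $K=0$ and put $Z=H^s\cap\dot H^{-1}$. This space embeds in $L^n$, and hence in $\dot B^{-1+n/r}_{r,\infty}$. Separating low and high frequencies, we have
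\begin{equation}\label{eq:Z}
\|\PP\nabla\cdot W\|_Z\le C\bigl(\|W\|_1+\|\PP\nabla\cdot W\|_{H^s}\bigr).
\end{equation}

\medskip\noindent\emph{First step: smoothing.}
The bilinear operator of the integral equation is bounded from $X_r\times X_r$ to $X_r$, and from $L^2(\R^n\times\R^+)\times X_r$ to $L^2(\R^n\times\R^+)$; see \cite[Lemma 3.3]{BO}. These bounds can be restricted to any interval $(0,t_0)$. Also, $e^{t\Delta}a\in L^2(\R^n\times\R^+)$. By \eqref{eq:loc}, with $\eta$ small, the Picard iteration gives an unforced solution that belongs to $X_r\cap L^2$ on $\R^n\times(0,t_0)$, for some $t_0<T/6$. Since $r>n$, it is smooth for $t>0$. By Duhamel's formula,
\[
u_0:=u(t_0)=e^{t_0\Delta}a+\PP\nabla\cdot W_0,\qquad W_0\in L^1.
\]
By \eqref{eq:Z}, $u_0\in H^\infty\cap\dot H^{-1}$.

\medskip\noindent\emph{Second step: making the state small.}
There is a matrix field $H\in C_c^\infty(\R^n)$ such that
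\[
\|u_0+\PP\nabla\cdot H\|_Z\le\delta,\qquad\int H=-\int W_0.
\]
Indeed, $u_0$ is the divergence of a matrix field in $H^{s+1}$, and we approximate the opposite of this field by a test field. We then correct the integral by adding a constant matrix times $R^{-n}\varphi_*(\cdot/R)$, which tends to $0$ in $H^{s+1}$ as $R\to\infty$.

Apply Propositions~\ref{pro:return} and~\ref{pro:finite} with $w_0=u_0$, $\beta=\nabla\cdot H$ and $\eps$ small. With a force of the form \eqref{eq:force}, we continue $u$ up to $t_1=t_0+\eps<T/3$, in such a way that
\[
u(t_1)=e^{\eps\Delta}u_0+\PP\nabla\cdot(H+W'),\qquad\|W'\|_1+\|\PP\nabla\cdot W'\|_{H^s}\le\delta .
\]
Put $W_1=e^{\eps\Delta}W_0+H+W'\in L^1$. Using \eqref{eq:Z}, we get
\[
u(t_1)=e^{t_1\Delta}a+\PP\nabla\cdot W_1,\qquad\Bigl|\int W_1\Bigr|\le\delta,\qquad\|u(t_1)\|_Z\le C\delta.
\]

\medskip\noindent\emph{Third step: exact cancellation.}
On $[t_1,t_2]$, where $t_2=t_1+T'$, we take $f=A\chi(\cdot,t-t_1)$, with $A$ a constant matrix and $|A|\le2\delta$. For small $\delta$, the solution $u_A$ exists, is continuous in $A$, and satisfies $\|u_A(t)\|_Z\le C\delta$. By Duhamel's formula, $u_A(t_2)=e^{t_2\Delta}a+\PP\nabla\cdot W_2$, where $W_2\in L^1$ and
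\[
\int W_2=\int W_1+A-\int_{t_1}^{t_2}\!\!\int u_A\otimes u_A .
\]
The last term is $\OO(\delta^2)$. So $A\mapsto A-\int W_2$ maps the ball $|A|\le2\delta$ continuously into itself. By Brouwer's theorem, we can choose $A$ such that $\int W_2=0$.

For small $\delta$, Theorem~A applies to $u(t_2)$ and $\chi$. Its force is again a combination of the matrices $\varphi_*\,e_i\otimes e_j$, and it stops before $t_2+T'<T$. Its solution is smooth, because the datum and the force are smooth and $r>n$. We obtain a global solution $u\in X_r\cap L^2(\R^n\times\R^+)$ with
\[
\|u(t)-e^{(t-t_2)\Delta}u(t_2)\|_q=o\bigl(t^{-\frac12-\frac n2(1-\frac1q)}\bigr).
\]

It remains to estimate $e^{(t-t_2)\Delta}u(t_2)-e^{t\Delta}a=\mathcal K(t-t_2)*W_2$. Here $\mathcal K(x,t)=t^{-\frac{n+1}2}\mathcal K(x/\sqrt t,1)$ is the kernel of $e^{t\Delta}\PP\nabla\cdot$, and $\mathcal K(\cdot,1)\in L^1\cap C_0$. As $\int W_2=0$,
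\[
t^{\frac12+\frac n2(1-\frac1q)}\|\mathcal K(t)*W_2\|_q\le\int\bigl\|\mathcal K(\cdot-y/\sqrt t,1)-\mathcal K(\cdot,1)\bigr\|_q\,|W_2(y)|\dd y.
\]
The right-hand side tends to $0$ by dominated convergence. This proves \eqref{eq:BO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:point}]
Choose an integer $m\ge1$ with $n+1+m\ge N$. Take $\ell=m+2$, $K>\ell+\frac{3n}2$ and $\Pi=\Pi_\ell$. We first claim that
\begin{equation}\label{eq:tail}
\Pi\phi=0\quad\Longrightarrow\quad|\PP\phi(x)|\le C\|\phi\|\,\jx^{-n-\ell}.
\end{equation}
Indeed, let $\|\phi\|=1$. Then $\widehat\phi$ has bounded derivatives up to order $n+\ell$, and those of order $\le\ell$ vanish at $0$. So, for $|\gamma|\le n+\ell$, we have $|\pt^\gamma\widehat{\PP\phi}(\xi)|\le C|\xi|^{\ell+1-|\gamma|}\le C|\xi|^{1-n}$ when $0<|\xi|\le1$. On $\{|\xi|>1\}$ these derivatives are integrable, since $s>\frac n2$. Hence $\|x^\gamma\PP\phi\|_\infty\le C$, which is \eqref{eq:tail}.

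Choose $\beta'\in C_c^\infty$ close to $-a$ in $H^s_K$, and put $\beta=\beta'-\Pi(a+\beta')$. Then $\Pi(a+\beta)=0$, $\int\beta=-\int a=0$, and we can arrange that $\|a+\beta\|\le\delta$. Propositions~\ref{pro:return} and~\ref{pro:finite} give a trajectory $w$ on $[0,\eps]$, driven by $E$, with $w(0)=a$, $\|w(\eps)\|\le3\delta$, and
\[
w=(1-\vartheta(t/\eps))\,a+\zeta+\phi,\qquad\Pi\phi=0.
\]
Here $\zeta\in C_c^\infty(Q\times(0,\eps))$ is divergence-free, and $\phi$ is bounded in $H^s_K$. In particular $\int w=0$, so the term $g^\Pi$ of $\Res(w)$ has zero integral. By \eqref{eq:div}, $u=\PP w$ solves (NS) on $[0,\eps]$ with a bounded force taking values in a finite-dimensional space that does not depend on $a$. By \eqref{eq:tail}, $|u(x,t)|\lesssim\jx^{-n-\ell}$ on $[0,\eps]$.

At the final time, $\Pi w(\eps)=0$. So $|u(x,\eps)|\le C\delta\jx^{-n-m-2}$ and $\widehat u(\xi,\eps)=\OO(|\xi|^{\ell+1})$. Therefore the moments of $u(\eps)$ of order $\le m$ vanish. For small $\delta$, we continue the solution by Theorem~B, after adding its profiles to $\mathcal F$.
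\end{proof}

\section{Excluding faster decay}
\label{sec:opt}

We use the Dirichlet quotient argument of Bardos and Tartar \cite{BT} in self-similar variables. We also use the following theorem of Escauriaza, Seregin and \v Sver\'ak \cite[Theorem 5.1]{ESS}. Let $\mathbb H$ be a half-space, and let $V$ be a bounded smooth vector-valued function on $\overline{\mathbb H}\times[0,T]$, with $|\pt_tV-\Delta V|\le C(|V|+|\nabla V|)$. If $V(\cdot,T)=0$, then $V\equiv0$.

\begin{proof}[Proof of Theorem~\ref{th:opt}]
As $u$ is a bounded solution of the integral equation, all its spatial derivatives are bounded on $\R^n\times[0,\infty)$, by parabolic regularity. By interpolation with the $L^2$-norm, $\|u(t)\|_{W^{1,\infty}}=\OO(t^{-N})$ for every $N$. Outside the support of $f$, the vorticity $\Omega=\Omega(u)$ satisfies
\begin{equation}\label{eq:vort}
|\pt_t\Omega-\Delta\Omega|\le C\bigl(|u||\nabla\Omega|+|\nabla u||\Omega|\bigr).
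\end{equation}

\medskip\noindent\emph{First step: Gaussian bounds.}
Let $V$ collect the spatial derivatives of $\Omega$ up to a given order. Then $V(0)$ has compact support, and $|\pt_tV-\Delta V|\le C(|V|+|\nabla V|)+S$, where $S$ is bounded and compactly supported. Let $\varphi=|x|^2/(6(1+t))$ and $\varphi_j=\min(\varphi,j)$. We have $\pt_t\varphi_j+\frac43|\nabla\varphi_j|^2\le0$ almost everywhere, and
\[
2|\nabla\varphi_j||V||\nabla V|\le\tfrac34|\nabla V|^2+\tfrac43|\nabla\varphi_j|^2|V|^2.
\]
So the energy estimate with weight $e^{2\varphi_j}$ gives $\frac{\rm d}{{\rm d}t}\|e^{\varphi_j}V\|_2^2\le C\|e^{\varphi_j}V\|_2^2+C$, uniformly in $j$. Hence $e^\varphi V$ is bounded in $L^2$ on bounded time intervals.

\medskip\noindent\emph{Second step: the vorticity vanishes at time $T$.}
For $t\ge T$, put $\tau=\log(1+t)$ and
\[
\psi(y,\tau)=e^{|y|^2/8}\,\Omega(\sqrt{1+t}\,y,t).
\]
Since $\frac18<\frac16$, the first step shows that $\psi$ is a smooth function of $\tau$ with values in the Schwartz class. A direct computation from \eqref{eq:vort} gives
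\[
\pt_\tau\psi+\mathcal L\psi=\Xi,\qquad\mathcal L=-\Delta+\frac{|y|^2}{16}+\frac n4,\qquad\|\Xi\|_2\le\gamma(\tau)\,(\mathcal L\psi,\psi)^{1/2}.
\]
Here $(\cdot,\cdot)$ is the $L^2$ scalar product, and $\gamma=C\bigl(\sqrt{1+t}\,\|u\|_\infty+(1+t)\|\nabla u\|_\infty\bigr)$ is bounded and square integrable in $\tau$.

Suppose that $\Omega(T)\ne0$. As long as $\psi\ne0$, the quotient $\Lambda=(\mathcal L\psi,\psi)/\|\psi\|_2^2$ satisfies
\[
\Lambda'=\frac{-2\|\mathcal L\psi-\Lambda\psi\|_2^2+2(\mathcal L\psi-\Lambda\psi,\Xi)}{\|\psi\|_2^2}\le\frac{\gamma^2}2\Lambda .
\]
So $\Lambda$ is bounded, and $(\log\|\psi\|_2)'\ge-\Lambda-\gamma\sqrt\Lambda\ge-C$. Thus $\psi$ never vanishes, and $\|\psi(\tau)\|_2\ge ce^{-C\tau}$. Moreover $\||y|\psi\|_2^2\le16\Lambda\|\psi\|_2^2$, so a fixed ball carries at least half of $\|\psi\|_2^2$. On this ball the Gaussian factor is bounded. We deduce that $\|\Omega(t)\|_\infty\ge c'(1+t)^{-C}$, which contradicts the decay of $\|\nabla u(t)\|_\infty$.

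Hence $\Omega(T)=0$. Then $u(T)=0$, and $u(t)=0$ for $t\ge T$ by the energy equality.

\medskip\noindent\emph{Third step: backward uniqueness.}
Let $\mathbb H$ be a half-space whose closure does not meet the spatial projection of ${\rm supp}\,f$. By \eqref{eq:vort} and the theorem quoted above, $\Omega=0$ on $\mathbb H\times[0,T]$. These half-spaces cover the complement of the convex hull of that projection, and the theorem follows.
\end{proof}

The corollary follows from Theorem~\ref{th:opt} and from Item~ii) of Theorem~\ref{th:main}, applied with $K>\max(2N,\frac n2)$.

\begin{thebibliography}{99}

\bibitem{Agr} A.~Agrachev, \textit{Some open problems}, in Geometric Control Theory and Sub-Riemannian Geometry, Springer INdAM Ser. \textbf{5} (2014), 1--13.

\bibitem{AS} A.~Agrachev, A.~Sarychev, \textit{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. \textbf{7} (2005), 108--152.

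\bibitem{BT} C.~Bardos, L.~Tartar, \textit{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. \textbf{50} (1973), 10--25.

\bibitem{Bra} L.~Brandolese, \textit{Space-time decay of Navier--Stokes flows invariant under rotations}, Math. Ann. \textbf{329} (2004), 685--706.

\bibitem{BO1} L.~Brandolese, T.~Okabe, \textit{Annihilation of slowly-decaying terms of Navier--Stokes flows by external forcing}, Nonlinearity \textbf{34} (2021), 1733--1757.

\bibitem{BO} L.~Brandolese, T.~Okabe, \textit{Forced rapidly dissipative Navier--Stokes flows}, arXiv:2502.12733.

\bibitem{BP} L.~Brandolese, M.~Pageard, \textit{Solutions of the Navier--Stokes equations with forced rapid space-time decay}, arXiv:2605.09744.

\bibitem{Cor} J.-M.~Coron, \textit{On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions}, ESAIM Control Optim. Calc. Var. \textbf{1} (1996), 35--75.

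\bibitem{CF} J.-M.~Coron, A.~V.~Fursikov, \textit{Global exact controllability of the 2D Navier--Stokes equations on a manifold without boundary}, Russian J. Math. Phys. \textbf{4} (1996), 429--448.

\bibitem{CMS} J.-M.~Coron, F.~Marbach, F.~Sueur, \textit{Small-time global exact controllability of the Navier--Stokes equation with Navier slip-with-friction boundary conditions}, J. Eur. Math. Soc. \textbf{22} (2020), 1625--1673.

\bibitem{ESS} L.~Escauriaza, G.~Seregin, V.~\v Sver\'ak, \textit{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys \textbf{58} (2003), 211--250.

\bibitem{FI} A.~V.~Fursikov, O.~Yu.~Imanuvilov, \textit{Exact controllability of the Navier--Stokes and Boussinesq equations}, Russian Math. Surveys \textbf{54} (1999), 565--618.

\bibitem{GW1} T.~Gallay, C.~E.~Wayne, \textit{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 209--258.

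\bibitem{GW2} T.~Gallay, C.~E.~Wayne, \textit{Long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^3$}, Phil. Trans. Roy. Soc. Lond. A \textbf{360} (2002), 2155--2188.

\bibitem{Kuz} G.~A.~Kuz'min, \textit{Ideal incompressible hydrodynamics in terms of the vortex momentum density}, Phys. Lett. A \textbf{96} (1983), 88--90.

\bibitem{Lem} P.-G.~Lemari\'e-Rieusset, \textit{Recent developments in the Navier--Stokes problem}, Chapman \& Hall/CRC, Boca Raton, 2002.

\bibitem{MS} T.~Miyakawa, M.~E.~Schonbek, \textit{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$}, Math. Bohem. \textbf{126} (2001), 443--455.

\bibitem{Ner} V.~Nersesyan, \textit{A proof of approximate controllability of the 3D Navier--Stokes system via a linear test}, arXiv:2009.05449.

\bibitem{NR} V.~Nersesyan, M.~Rissel, \textit{Localized and degenerate controls for the incompressible Navier--Stokes system}, arXiv:2212.01221.

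\bibitem{Ose} V.~I.~Oseledets, \textit{On a new way of writing the Navier--Stokes equation. The Hamiltonian formalism}, Russian Math. Surveys \textbf{44} (1989), 210--211.

\bibitem{Shi} A.~Shirikyan, \textit{Exact controllability in projections for three-dimensional Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 521--537.

\bibitem{TW} M.~H.~Taibleson, G.~Weiss, \textit{The molecular characterization of certain Hardy spaces}, Ast\'erisque \textbf{77} (1980), 67--149.

\bibitem{Wie} M.~Wiegner, \textit{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}, J. London Math. Soc. (2) \textbf{35} (1987), 303--313.

\end{thebibliography}
\end{document}
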